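\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}

\begin{document}

\title{Short proofs of two theorems on partitions into monochromatic cycles and paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pokrovskiy proved that every 3-edge-coloured complete graph has a vertex-partition into three monochromatic paths, and that for each $r\geq 3$ there are infinitely many $r$-edge-coloured complete graphs with no vertex-partition into $r$ monochromatic cycles. We give short, self-contained proofs of both theorems. The main new step is to slide a separating path through the graph while one side of the separation stays fixed. This one argument identifies the exceptional colourings both for 2-coloured complete bipartite graphs and for 3-coloured complete graphs.
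\end{abstract}

\section{Introduction}

Given a complete graph whose edges have $r$ colours, can its vertices be partitioned into $r$ monochromatic paths, or even into $r$ monochromatic cycles? Here the empty set, a vertex, and an edge count both as paths and as cycles, and the first two may be given any colour. Gy\'arf\'as~\cite{Gyarfas} conjectured a positive answer for paths, and Erd\H{o}s, Gy\'arf\'as, and Pyber~\cite{EGP} did so for cycles. For $r=2$ these are theorems of Gerencs\'er and Gy\'arf\'as~\cite{GG} and of Bessy and Thomass\'e~\cite{BT} respectively. For $r=3$, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy, and Szemer\'edi~\cite{GRSS} found three disjoint monochromatic cycles missing only $o(n)$ vertices of $K_n$. Pokrovskiy then showed that the two questions have different answers.

\begin{theorem}[Pokrovskiy, \cite{Pok}]\label{cycles}
For every $r\geq 3$, infinitely many $r$-edge-coloured complete graphs have no vertex-partition into $r$ monochromatic cycles.
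\end{theorem}

\begin{theorem}[Pokrovskiy, \cite{Pok}]\label{paths}
Every 3-edge-coloured complete graph has a vertex-partition into three monochromatic paths.
\end{theorem}

Theorem~\ref{paths} does not extend to all $r$. Li and Wang~\cite{LiWang} recently disproved Gy\'arf\'as's conjecture for large $r$, and Liu and Wu~\cite{LiuWu} disproved it for $r=4$. Earlier work is surveyed in~\cite{Survey}.

In this paper we give simpler proofs of Theorems~\ref{cycles} and~\ref{paths}, the two main results of~\cite{Pok}. Two kinds of colouring play a special part, as they do there.

\begin{definition}
A blue-green colouring of a complete bipartite graph with sides $X$ and $Y$ is \textbf{split} if there are partitions $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$ into nonempty classes such that the edges from $X_i$ to $Y_j$ are blue when $i=j$ and green when $i\neq j$.
\end{definition}

\begin{definition}
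A colouring of a complete graph with red, blue, and green is \textbf{4-partite} if its vertices can be divided into nonempty classes $A_1,\dots,A_4$ so that, for $i\neq j$, every edge from $A_i$ to $A_j$ has colour $c_{ij}=c_{ji}$, where
$$c_{14}=c_{23}=\text{red},\qquad c_{13}=c_{24}=\text{blue},\qquad c_{12}=c_{34}=\text{green}.$$
\end{definition}

One step towards Theorem~\ref{paths} is the following sharpening of a result of Gy\'arf\'as and Lehel~\cite{GL}, which we also reprove.

\begin{theorem}[Pokrovskiy, \cite{Pok}]\label{bipartite}
If a blue-green colouring of $K_{n,n}$ is not split, then $K_{n,n}$ has a vertex-partition into a blue path and a green path.
\end{theorem}

Stein~\cite{Stein} gave a shorter proof of Theorem~\ref{bipartite}, by analysing the edges around a longest two-coloured cycle of a suitable kind. We know of no earlier simplification of Theorem~\ref{cycles} or Theorem~\ref{paths} as a whole.

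Theorem~\ref{cycles} is proved in Section~2 by one direct count for all $r$. Theorem~\ref{paths} is proved in Section~3, where we keep Pokrovskiy's division into colourings which are 4-partite and colourings which are not. For the latter, and again for Theorem~\ref{bipartite}, the proof in~\cite{Pok} uses a decomposition lemma for connected graphs, followed by a separate argument when no colour is connected. We replace all of this with one sliding argument, Lemma~\ref{slide}. For 4-partite colourings we streamline the argument of~\cite{Pok}: the induction disappears, each partition is built in one step, and the two final cases have no subcases. No outside result is used in any proof, and borrowed ideas are credited where they occur.

\section{Colourings with no partition into $r$ monochromatic cycles.}

In this section we prove Theorem~\ref{cycles}. The idea of adding cut vertices to a 4-partite colouring, so as to force the cycles to have different colours, is Pokrovskiy's~\cite{Pok}. Sets of geometrically growing size were used to force colours in~\cite{EGP}. We identify red, blue, and green with the colours $1$, $2$, and $3$.

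\begin{construction}\label{example}
Let $r\geq 3$. Take disjoint sets $D_4,\dots,D_r$ with $|D_j|=3r\cdot 2^{r-j}$, let $D$ be their union (empty if $r=3$), and fix an integer $m>|D|+2r+2$. Add a set $A$ of $10m$ vertices and three more vertices $v_1,v_2,v_3$.
\begin{itemize}
\item Give $A$ a 4-partite colouring with $|A_i|=im$ for $i=1,\dots,4$. Use blue inside $A_3$, and red inside each of the other classes.
\item For $j\geq 4$, use colour $j$ on all edges from $D_j$ to $A\cup D_4\cup\dots\cup D_j$.
\item For $c\leq 3$, use colour $c$ on all edges from $v_c$ to $A\cup D$, and on the edge of the triangle $v_1v_2v_3$ opposite $v_c$.
\end{itemize}
\end{construction}

Call a monochromatic cycle \emph{proper} if it has at least three vertices, and \emph{basic} if it is proper and has colour $c\leq 3$. After deleting $v_c$, the only components of colour $c$ with more than one vertex are an isolated edge of the triangle and the two sets $A_i\cup A_j$ with $c_{ij}=c$. So a basic cycle $C$ of colour $c$ lies in $A_i\cup A_j\cup\{v_c\}$ for one such pair $ij$, which we call its \emph{type}. Looking at successors along $C$, we see that
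\begin{equation}\label{eq:independent}
|C\cap A_i|\leq |C\cap A_j|+1\quad\text{if $A_i$ contains no edge of colour $c_{ij}$.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cycles}]
Suppose that the graph of Construction~\ref{example} is partitioned into $r$ monochromatic cycles. The cycles which are not proper cover at most $2r$ vertices. A proper cycle of colour $t\geq 4$ avoids $v_1,v_2,v_3$, and has at least half of its vertices in $D_t$. Therefore, for $j\geq 4$, the proper cycles of colours greater than $j$ cover at most $\sum_{t>j}|D_t|=|D_j|-3r$ vertices of $D_j$. Those of colours less than $j$ avoid $D_j$. It follows that there is a proper cycle of each colour $4,\dots,r$.

Thus there are at most three basic cycles. If there are three, then they cover $v_1,v_2,v_3$, and so have different colours. The remaining cycles cover at most $|D|+2r$ vertices of $A$, so
\begin{equation}\label{eq:miss}
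\text{the basic cycles miss fewer than $m-2$ vertices of $A$.}
\end{equation}
In particular their types cover $\{1,2,3,4\}$. Since pairs of different colours intersect, the types are either two disjoint pairs, or three pairs with a common element.

If the types are $14,24,34$, then by (\ref{eq:independent}) the basic cycles cover at most $4m+2$ of the $5m$ vertices of $A_2\cup A_3$, contrary to (\ref{eq:miss}). So $4$ lies in just one type. If this is $24$ or $34$, let $i=4$. Otherwise the types are $14,23$, and we let $i=3$, or they are $12,13,14$, and we let $i=2$. In each case $i$ lies in just one type $ij$, we have $j<i$, and $A_i$ contains no edge of colour $c_{ij}$. By (\ref{eq:independent}), at least $m-1$ vertices of $A_i$ are missed, again contrary to (\ref{eq:miss}).

Since $m$ can be arbitrarily large, the theorem follows.
\end{proof}

\section{Three monochromatic paths in a 3-coloured complete graph.}

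We prove Theorem~\ref{paths} in the same stronger form as~\cite{Pok}. From now on the colours are red, blue, and green, and all partitions are vertex-partitions.

\begin{theorem}\label{notfourpartite}
If a 3-coloured $K_n$ has no partition into a red path, a blue path, and a green path, then its colouring is 4-partite.
\end{theorem}

\begin{theorem}\label{fourpartite}
Every 4-partite colouring of $K_n$ admits a partition into three monochromatic paths, not all of one colour.
\end{theorem}

\subsection{Proof of Theorem~\ref{notfourpartite}.}

A \emph{separation} of a graph $G$ is a partition $(P,S,T)$ of $G$ into a path $P$ and two sets of equal size with no edges between them. The first part of the next lemma is the depth-first search argument of Ben-Eliezer, Krivelevich, and Sudakov~\cite{BKS} and Pokrovskiy~\cite{Pok}. The second part is our main tool. In it, the empty path is understood to have no ends.

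\begin{lemma}\label{slide}
Let $G$ be a graph.
\begin{enumerate}[(i)]
\item $G$ has a separation.
\item Suppose that in every separation $(P,S,T)$ of $G$, each end of $P$ has a neighbour in $S\cup T$. Then there are separations $(P_0,S_0,T),\dots,(P_k,S_k,T)$, all with the same $T$, such that $S_0\cup\dots\cup S_k=V(G)\setminus T$ and consecutive sets $S_t$ differ by exchanging one vertex. In particular, no edge leaves $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Begin with $P=S=\emptyset$ and $T=V(G)$. If $P$ is empty, move any vertex of $T$ to $P$. If the last vertex of $P$ has a neighbour in $T$, move that neighbour to the end of $P$. Otherwise move the last vertex of $P$ to $S$. Each step lowers $|T|-|S|$ by one and creates no edge between $S$ and $T$, so repeating it leads to a separation.

(ii) Choose a separation in which $P=v_1\dots v_k$ is as long as possible. If $k=0$, we are done. Otherwise $v_k$ has a neighbour $w\in S\cup T$, and by symmetry we may take $w\in S$. Now $v_1$ has no neighbour $u\in T$, or else $(uv_1\dots v_kw,\,S-w,\,T-u)$ would be a separation with a longer path. Hence we can slide the path forward to obtain the separation
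$$(v_2\dots v_kw,\ S-w+v_1,\ T).$$
Its path is again as long as possible. The last vertex $w$ came from $S$, so it has no neighbour in $T$, and therefore has one in $S-w+v_1$. Thus we can go on sliding with the same $T$. The first $k$ slides move $v_1,\dots,v_k$ in turn into the middle set.
\end{proof}

We will often use the fact that a nonempty balanced complete bipartite graph has a spanning path starting at any given vertex. The count which opens the next proof is from~\cite{Pok}.

\begin{proof}[Proof of Theorem~\ref{bipartite}]
Let $X$ and $Y$ be the sides of $K_{n,n}$, and suppose that there is no partition into a blue path and a green path. Let $(P,S,T)$ be any separation of the blue graph. Then $P$ has even order, so $S\cup T$ has equally many vertices in $X$ and in $Y$. Together with $|S|=|T|$, this gives $|S\cap X|=|T\cap Y|$ and $|S\cap Y|=|T\cap X|$. Hence
$$H=(S\cap X)\cup(T\cap Y)\qquad\text{and}\qquad K=(S\cap Y)\cup(T\cap X)$$
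span green balanced complete bipartite graphs. Neither is empty, as otherwise $P$ and one green path would cover everything. If an end $v$ of $P$ had no blue neighbour in $S\cup T$, we could join spanning green paths of $H$ and $K$ through $v$, leaving only the blue path $P-v$. So Lemma~\ref{slide}(ii) applies, and we may choose the separation so that no blue edge leaves $T$.

The blue graph is therefore disconnected, and by symmetry so is the green graph. All edges from $T\cap X$ to $Y\setminus T$ are green, as are all edges from $T\cap Y$ to $X\setminus T$. These four sets are nonempty, so we have two connected green graphs which together cover $K_{n,n}$. Every edge between them must be blue, which means that the colouring is split.
\end{proof}

The next lemma and its corollary are simple observations from~\cite{Pok}.

\begin{lemma}\label{split}
In a split colouring of $K_{n,n}$, let $u$ and $w$ lie in different components of colour $c$. Then $K_{n,n}$ has a partition into two paths of colour $c$, starting at $u$ and $w$, and one path of the other colour.
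\end{lemma}

\begin{proof}
We may assume that $c$ is blue. In each component $X_i\cup Y_i$, take a path which starts at the given vertex and has $\min(|X_i|,|Y_i|)$ vertices on each side. Since $|X_1|-|Y_1|=|Y_2|-|X_2|$, what remains is a balanced subset of $X_1\cup Y_2$ or of $X_2\cup Y_1$, and so is spanned by a green path.
\end{proof}

\begin{corollary}\label{four}
Every 3-coloured complete graph has a partition into one red path, two blue paths, and one green path.
\end{corollary}

\begin{proof}
Take a separation $(P,S,T)$ of the red graph, and apply Theorem~\ref{bipartite} or Lemma~\ref{split} to the edges between $S$ and $T$.
\end{proof}

We now slide a path for the second time.

\begin{proof}[Proof of Theorem~\ref{notfourpartite}]
Let $(P,S,T)$ be any separation of the red graph, and let $F$ be the complete bipartite graph between $S$ and $T$. By hypothesis $F$ has no partition into a blue path and a green path, so it is split by Theorem~\ref{bipartite}.

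Let $v$ be an end of $P$. If $v$ sent blue edges to both blue components of $F$, then we could join the two blue paths of Lemma~\ref{split} through $v$. With the green path and $P-v$, this would contradict the hypothesis. So $v$ sends no blue edge to some blue component of $F$, and likewise no green edge to some green component of $F$. These two components share a class, and all edges from $v$ to that class are red.

Lemma~\ref{slide}(ii) now gives red separations $(P_t,S_t,T)$ in which the sets $S_t$ cover $V(K_n)\setminus T$. For each $t$ the colouring between $S_t$ and $T$ is split, and its two classes in $T$ are the blue and green neighbourhoods in $T$ of any one vertex of $S_t$. Since $|S_t|\geq 2$, consecutive sets $S_t$ share a vertex. Hence the partition $T=Y_1\cup Y_2$ does not depend on $t$. We can therefore divide $V(K_n)\setminus T$ into nonempty sets $U_1$ and $U_2$ so that the edges from $U_i$ to $Y_j$ are blue when $i=j$ and green when $i\neq j$.

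In particular the red graph is disconnected. The hypothesis is symmetric in the colours, so the blue and green graphs are disconnected too. But a blue or green edge from $U_1$ to $U_2$, or from $Y_1$ to $Y_2$, would make $K_n$ connected in that colour. All such edges are therefore red, and the colouring is 4-partite.
\end{proof}

\subsection{Proof of Theorem~\ref{fourpartite}.}

Each of our three paths will lie in the union of two classes, and the three pairs of classes will form a star or a path. This plan, and the cyclic sum in Case~1 below, come from~\cite{Pok}, whose argument is in turn related to one in~\cite{GRSS}.

Put $a_i=|A_i|$. Renaming classes and colours, we may assume that $a_1\leq a_2\leq a_3\leq a_4$. Partition each $A_i$ into four paths by Corollary~\ref{four}, and for $j\neq i$ let $e_{ij}$ be the number of edges of colour $c_{ij}$ on these paths. (So $e_{ij}$ counts edges in $A_i$, while $e_{ji}$ counts edges in $A_j$.) Then
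\begin{equation}\label{eq:sum}
a_i-4\leq \sum_{j\neq i}e_{ij}<a_i.
\end{equation}
We make three observations.
\begin{enumerate}[(a)]
\item If $a_i-e_{ij}\leq t\leq a_i$, then $A_i$ has a partition into exactly $t$ nonempty paths of colour $c_{ij}$. To obtain it, keep $a_i-t$ of the edges counted by $e_{ij}$.
\item If $e_{ij}\leq h\leq a_i$, then $A_i$ has a partition into a set of $h$ vertices and four paths, two in each colour other than $c_{ij}$. Indeed, shrink each nonempty path of colour $c_{ij}$ to one vertex, so that it may be given any colour. This frees $e_{ij}$ vertices, and shortening the paths frees as many more as we need.
\item Any $t\geq 1$ disjoint nonempty paths of colour $c_{ij}$ in $A_i$ can be linked into one path using any $t-1$ vertices of $A_j$. This path starts and ends in $A_i$, so two further disjoint paths of colour $c_{ij}$ in $A_j$ can be attached to it, one at each end.
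\end{enumerate}

Call the colouring \emph{good} if it has the partition asked for in Theorem~\ref{fourpartite}.

\begin{claim}\label{star}
If $\sum_{i=1}^3(a_i-e_{i4}-1)\leq a_4$, then the colouring is good.
\end{claim}

\begin{proof}
For $i=1,2,3$, use (a) and (c) to link $A_i$ into a path of colour $c_{i4}$ by means of $a_i-e_{i4}-1$ vertices of $A_4$, keeping the three paths disjoint. Partition the rest of $A_4$ by Corollary~\ref{four}. This gives at most two paths of each colour, and we attach them by (c).
\end{proof}

\begin{claim}\label{path}
The colouring is good if some ordering $(i,j,k,l)$ of $\{1,2,3,4\}$ satisfies
\begin{gather}
a_l\leq a_k\quad\text{and}\quad a_j+a_l\leq a_i+a_k,\label{eq:sizes}\\
a_i-e_{ij}\leq a_j,\label{eq:fit}\\
a_i-e_{ij}+e_{ki}<a_j+a_l.\label{eq:room}
\end{gather}
\end{claim}

\begin{proof}
Let $t=\max(a_i-e_{ij},\ a_j+a_l-a_k-1)$ and $h=a_j+a_l-t-1$. Then (\ref{eq:sum})--(\ref{eq:room}) give $1\leq t\leq\min(a_i,a_j)$ and $e_{ki}\leq h\leq a_k$.

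By (a) and (c), one path of colour $c_{ij}$ consists of $A_i$ and $t-1$ vertices of $A_j$. The rest of $A_j$ is a nonempty set $W$, and $h=(|W|-1)+(a_l-1)$. By (b), we can partition $A_k$ into a set of $h$ vertices, two paths of colour $c_{jk}$, and two paths of colour $c_{kl}$. Following (c), use the $h$ vertices to link $W$ into a path of colour $c_{jk}$ and $A_l$ into a path of colour $c_{kl}$, and then attach the four paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fourpartite}]
We show that one of the two claims applies.

\medskip
\textbf{Case 1:} Suppose that $a_1+a_4\leq a_2+a_3$. Then (\ref{eq:sizes}) holds whenever $l=1$. As $(i,j,k)$ runs over the three cyclic shifts of $(2,3,4)$, the numbers $a_i-e_{ij}+e_{ki}-a_j$ add up to zero. So one of them is at most zero, and this gives both (\ref{eq:fit}) and (\ref{eq:room}).

\medskip
\textbf{Case 2:} Suppose that $a_1+a_4>a_2+a_3$. Then (\ref{eq:sizes}) holds whenever $k=4$. The orderings $(1,2,4,3)$ and $(2,3,4,1)$ also satisfy (\ref{eq:fit}), so we may assume that (\ref{eq:room}) fails for both. Hence
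$$e_{41}\geq a_2+a_3-a_1\qquad\text{and}\qquad e_{42}\geq a_1+a_3-a_2,$$
and (\ref{eq:sum}) gives $a_4>2a_3+e_{43}$. We may also assume that Claim~\ref{star} does not apply, so that $a_4\leq a_1+a_2+a_3-e_{34}-4$. Comparing the two bounds on $a_4$, we obtain
\begin{equation}\label{eq:last}
a_3+e_{34}+e_{43}+4<a_1+a_2.
\end{equation}
By (\ref{eq:sum}) and (\ref{eq:last}),
$$(a_3-e_{31})+(a_3-e_{32})\leq a_3+e_{34}+4<a_1+a_2.$$
So (\ref{eq:fit}) holds with $i=3$ and some $j\in\{1,2\}$. Taking $k=4$ and $l=3-j$, we get (\ref{eq:room}) from (\ref{eq:last}), and Claim~\ref{path} applies.
\end{proof}

Together, Theorems~\ref{notfourpartite} and~\ref{fourpartite} prove Theorem~\ref{paths}.

\section{Discussion}

Like the colourings in~\cite{Pok}, Construction~\ref{example} can be adapted to every sufficiently large order. One adds at most nine vertices to $A_1$ and takes $m>|D|+2r+10$. Each case of the proof then finds at least $m-10$ vertices of $A$ missed by the basic cycles, which is more than the other cycles can cover.

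Lemma~\ref{slide} depends on being able to move the ends of a path, and we do not know an analogue for cycles. One would be of interest. Pokrovskiy~\cite{Sparse} showed that three disjoint monochromatic cycles cover all but a bounded number of vertices of a 3-coloured complete graph, and conjectured that they need never miss more than one.

\end{document}
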